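\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\sn}{\mathbb S^{n-1}}
\newcommand{\Kn}{\mathcal K^n}
\newcommand{\cX}{\mathcal X}
\newcommand{\Conv}{\operatorname{Conv}(\Rn)}
\newcommand{\Convs}{\operatorname{Conv}_{\rm sc}(\Rn)}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\oO}{\operatorname{O}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\ind}{\mathbf I}
\newcommand{\D}{\mathrm D}
\renewcommand{\d}{\,\mathrm d}

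\title{Principal Kinematic Formulas\\ for Convex Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We establish the principal kinematic formula for convex functions. If a super-coercive convex function is moved by a rigid motion and added to a second one, then the integrated Hessian measures of the sum are explicit linear combinations of convolutions of Hessian measures of the two summands. No smoothness is assumed, and all functional intrinsic volumes of positive degree are covered. We also prove a Crofton formula in terms of Riesz potentials and a local formula for arbitrary lower semicontinuous convex functions. For convex bodies, we obtain a principal kinematic formula for mixed area measures with a disk, in which the rotations fix an axis.

\bigskip
\noindent{\bf 2020 AMS subject classification:} 52A22 (26B25, 52A39, 52A41, 53C65)\\
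{\bf Keywords:} principal kinematic formula, Crofton formula, convex function, Hessian measure, functional intrinsic volume, mixed area measure
\end{abstract}

\section{Introduction and Statement of Results}

Let $\Kn$ be the set of convex bodies in $\Rn$ and let $V_0,\dots,V_n$ be the intrinsic volumes. We write $B^n$ for the closed unit ball, $\kappa_n$ for its volume, and $\omega_n=n\kappa_n$. The group $G_n$ of rigid motions $gx=\vartheta x+t$ carries the Haar measure $\d g=\d\vartheta\d t$. Compact groups and unit spheres always carry their invariant probability measures. The central result of Euclidean integral geometry goes back to Blaschke, Santal\'o, and Chern (see \cite[Section 5.1]{SW}).

\begin{theorem}[Principal Kinematic Formula]\label{thm:classical}
For $0\le j\le n$ and $K,L\in\Kn$,
$$\int_{G_n}V_j(K\cap gL)\d g=\sum_{k+l=n+j}\frac{k!\kappa_k\,l!\kappa_l}{j!\kappa_j\,n!\kappa_n}\,V_k(K)V_l(L).$$
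\end{theorem}

In all such sums, $k$ and $l$ range over $\{j,\dots,n\}$. Our purpose is to extend Theorem~\ref{thm:classical} to convex functions.

Let $\Conv$ be the set of lower semicontinuous, convex functions $u\colon\Rn\to(-\infty,\infty]$ with $u\not\equiv\infty$. Let $\Convs$ be the subset of \emph{super-coercive} functions, for which $u(x)/|x|\to\infty$ as $|x|\to\infty$. The \emph{Hessian measures} $\Theta_j(u;\cdot)$ of $u\in\Conv$ are defined by
\begin{equation}\label{eq:steiner}
V_n\big(\{x+sy:(x,y)\in\eta,\ y\in\partial u(x)\}\big)=\sum_{j=0}^n s^{n-j}\,\Theta_j(u;\eta)
\end{equation}
for $s>0$ and Borel sets $\eta\subseteq\Rn\times\Rn$ (see \cite{CH,CLM}). We put $\Psi_j(u;B)=\Theta_j(u;\Rn\times B)$. If $u$ is of class $C^2$, then
$$\int_{\Rn}\varphi(y)\d\Psi_j(u;y)=\int_{\Rn}\varphi(\nabla u(x))\,[\D^2u(x)]_{n-j}\d x,$$
where $[\,\cdot\,]_i$ is the $i$th elementary symmetric function of the eigenvalues. For radial $\varphi$, these integrals are the \emph{functional intrinsic volumes}. Colesanti, Ludwig, and Mussnig \cite{CLM1} showed that, once certain singularities of $\varphi$ at the origin are admitted, they span the continuous, epi-translation and rotation invariant valuations on $\Convs$.

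Part of the integral geometry of these functionals is known. There are Cauchy--Kubota formulas \cite{CLM2} and Steiner formulas \cite{CLM3}. Hug, Mussnig, and Ulivelli \cite{HMU} proved an additive kinematic formula, and a vector-valued version appears in \cite{Mou}. These results extend formulas for projections and Minkowski sums. To our knowledge, no extension of the formulas for intersections has been found.

Let $\ind_K$ be the function that is $0$ on $K$ and $\infty$ elsewhere. Since $\ind_K+\ind_L=\ind_{K\cap L}$, intersection extends to pointwise addition, that is, to multiplication of the log-concave functions $e^{-u}$. We write $gv=v\circ g^{-1}$, and we set all measures attached to the function $\infty$ equal to zero. For $1\le j\le n$ and $k+l=n+j$, let
$$c_{k,l}=\frac{(k-1)!\,(l-1)!}{(j-1)!\,(n-1)!},\qquad \overline\Psi_l(v;B)=\int_{\SO(n)}\Psi_l(v;\vartheta B)\d\vartheta .$$
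Our main result says that, in the mean, adding functions convolves their Hessian measures.

\begin{theorem}\label{thm:main}
If $1\le j\le n$ and $u,v\in\Convs$, then
\begin{equation}\label{eq:main}
\int_{G_n}\Psi_j(u+gv;B)\d g=\sum_{k+l=n+j}c_{k,l}\,\big(\Psi_k(u;\cdot)*\overline\Psi_l(v;\cdot)\big)(B)
\end{equation}
for all Borel sets $B\subseteq\Rn$.
\end{theorem}

This is an identity in $[0,\infty]$. Both sides are finite if $B$ and the domains of $u$ and $v$ are bounded. The index $j=0$ is omitted because $\Psi_0(u;\cdot)$ is Lebesgue measure for every $u\in\Convs$.

Taking balls for $B$, we obtain in Corollary~\ref{cor:ma} a closed system of formulas for the functional intrinsic volumes, which contains Theorem~\ref{thm:classical} for $j\ge1$. However, $B$ need not be rotation invariant. For this reason, \eqref{eq:main} also contains the kinematic formula for area measures of Goodey, Hug, and Weil \cite{GHW}.

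The formula is not the integral of a pointwise identity. For symmetric matrices $A$ and $A'$, the mean of $[A+\vartheta A'\vartheta^{T}]_{n-j}$ over all rotations has the coefficients $k!\,l!/(j!\,n!)$, whereas the $c_{k,l}$ are the corresponding coefficients in dimension $n-1$. This drop in dimension results from a global cancellation. Nor does the Hadwiger theorem on $\Convs$ apply directly, as it does in \cite{HMU}, since the left side of \eqref{eq:main} can be infinite for bounded $B$.

Next, let $\operatorname{A}(n,l)$ be the space of $l$-dimensional affine subspaces. Its invariant measure is normalized such that the subspaces meeting $B^n$ have measure $\kappa_{n-l}$.

\begin{theorem}[Crofton Formula]\label{thm:crofton}
Let $1\le j\le l\le n-1$ and $k=n+j-l$. If $u\in\Convs$, then
$$\int_{\operatorname{A}(n,l)}\Psi_j(u+\ind_E;B)\d E=c_{k,l}\,\frac{\omega_{n-l}}{\omega_n}\int_B\int_{\Rn}\frac{\d\Psi_k(u;p)}{|y-p|^{l}}\d y$$
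for all Borel sets $B\subseteq\Rn$.
\end{theorem}

As a consequence, the Riesz potential of order $k-1$ of the $k$-Hessian measure of a Lipschitz convex function is again the Laplacian of a convex function (Corollary~\ref{cor:riesz}).

For weights that depend on the position, or on the values of the functions, the cancellation is lost. It turns out that a single correction term for each pair $(k,l)$ suffices. For $1\le k\le n-1$, a function $u$ of class $C^2$, and $y=\nabla u(x)\ne o$, let
$$\delta_k(u;x,y)=1-\frac nk\,\frac{[\D^2u(x)|_{y^\perp}]_{n-k}}{[\D^2u(x)]_{n-k}} .$$
In Section~\ref{se:local} we define this bounded function $\Theta_k(u;\cdot)$-almost everywhere for every $u\in\Conv$. We set $\delta_0=\delta_n=0$ and $C_n(s)=(ns^2-1)/(n-1)$. The correction term below is read as zero if $p=o$ or $q=o$.

\begin{theorem}\label{thm:local}
Let $n\ge3$ and $0\le j\le n$. If $u,v\in\Conv$ and $f\colon\Rn\times\Rn\times[0,\infty)\to[0,\infty]$ is Borel measurable, then
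\begin{align*}
&\int_{G_n}\int f(x,g^{-1}x,|y|)\d\Theta_j(u+gv;(x,y))\d g\\
&\quad=\sum_{k+l=n+j}\frac{k!\,l!}{j!\,n!}\int\!\!\int\!\!\int_{\sn}f\big(x,x',\big|p+|q|e\big|\big)\Big(1-C_n\big(\langle e,\tfrac p{|p|}\rangle\big)\,\delta_k(u;x,p)\,\delta_l(v;x',q)\Big)\\
&\hspace{7cm}\d e\d\Theta_k(u;(x,p))\d\Theta_l(v;(x',q)).
\end{align*}
The integrands are nonnegative. For $n=2$, the same holds with $\oO(2)$ in place of $\SO(2)$.
\end{theorem}

A factor $e^{-u(x)-v(x')}$ in $f$ gives a kinematic formula for products of log-concave functions. For convex bodies, local formulas are due to Federer \cite{Fed} and Glasauer \cite{Gla}.

\medskip

Finally, we apply the method to convex bodies. Let $H=e_n^\perp$ and $B_H^{n-1}=B^n\cap H$, and let $w_H$ be the projection of $w\in\Rn$ to $H$. Formulas of additive, Kubota, and Crofton type for rotations that fix $e_n$ were obtained in \cite{HMU,BHO}. They involve the mixed area measures of a body with the disk $B_H^{n-1}$. For $1\le k\le n-1$, define a measure $\Sigma_k(K;\cdot)$ on $\R$ by
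$$\int_\R\beta\d\Sigma_k(K;\cdot)=\binom{n-1}{k}\int_{\sn\setminus\{\pm e_n\}}|w_H|\,\beta\Big(\frac{w_n}{|w_H|}\Big)\d S(K[k],B_H^{n-1}[n-1-k],w).$$
We write $\oO(H)$ for the group of orthogonal maps that fix $H^\perp$ pointwise.

\begin{theorem}\label{thm:zonal}
Let $n\ge3$ and $1\le j\le n-1$. If $K,L\in\Kn$ and $\beta\colon\R\to[0,\infty)$ is Borel measurable, then
\begin{align*}
&\int_{\oO(H)}\int_{\Rn}\int_\R\beta\d\Sigma_j(K\cap(\vartheta L+x);\cdot)\d x\d\vartheta
=V_n(L)\int_\R\beta\d\Sigma_j(K;\cdot)+V_n(K)\int_\R\beta\d\Sigma_j(L;\cdot)\\
&\qquad+\frac{\kappa_{n-2}}{\kappa_{n-1}}\sum_{\substack{k+l=n+j\\ k,l<n}}c_{k,l}\int_\R\int_\R\beta_{k,l}(s,t)\d\Sigma_k(K;s)\d\Sigma_l(L;t),
\end{align*}
where, with integration over $\alpha,\alpha'>0$ such that $\alpha+\alpha'<\pi$,
$$\beta_{k,l}(s,t)=\iint\beta\Big(\frac{s\sin\alpha'+t\sin\alpha}{\sin(\alpha+\alpha')}\Big)(\sin\alpha')^{n-k-1}(\sin\alpha)^{n-l-1}\sin^j(\alpha+\alpha')\d\alpha\d\alpha'.$$
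\end{theorem}

The proofs use several established ideas. We work with Minty's parametrization of the subdifferential, as in \cite{AA}. Translative formulas were derived from the area formula on normal bundles by Rataj and Z\"ahle \cite{RZ}. Lemma~\ref{le:average} is a version with one fixed direction of the computation behind finite free convolution \cite{MSS}. The cancellation rests on the fact that Newton tensors are divergence free \cite{Rei} and on the resulting monotonicity formula, familiar from stationary varifolds \cite{All}.

\section{Preliminaries}\label{se:prelim}

Our references for convex analysis and convex bodies are \cite{Roc,RW,Sch}. For $u\in\Conv$, let $P_u(z)$ be the minimizer of $x\mapsto u(x)+|x-z|^2/2$, and let $Q_u(z)=z-P_u(z)$. The map $(P_u,Q_u)$ is a bijection from $\Rn$ onto the graph of $\partial u$, with inverse $(x,p)\mapsto x+p$. Moreover, $P_u$ is $1$-Lipschitz and is the gradient of a convex function. Hence its derivative exists almost everywhere and belongs to the set $\cX$ of symmetric matrices with eigenvalues in $[0,1]$.

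When $u$ and $v$ are given, we abbreviate
\begin{align*}
x&=P_u(z),& p&=Q_u(z),& X&=\D P_u(z),& Y&=\Id-X,\\
x'&=P_v(z'),& q&=Q_v(z'),& X'&=\D P_v(z'),& Y'&=\Id-X'.
\end{align*}
If $u\in\Convs$, then its conjugate $u^*$ is finite. Since $x\in\partial u^*(p)$, the map $Q_u$ is then proper.

We use the area formula in the following form. Suppose that $M\colon\R^N\to\R^N$ is Lipschitz and has convex fibers. Call a point \emph{regular} if $M$ has an invertible derivative there. A regular point is isolated in its fiber, so it is the only point of that fiber. The other points are mapped into a null set. Thus the change of variables formula holds for $M$ with multiplicity one.

\medskip

Let $H\subseteq\Rn$ be a subspace of dimension $d$, with orthogonal projection $\Pi_H$. For $X,X'\in\cX$, define polynomials $m_a^H$ and $J^H_{a,b}$ in their entries by
\begin{equation}\label{eq:polys}
\det(X+s\Pi_HY)=\sum_as^am_a^H(X),\qquad
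\det\begin{pmatrix}X&-X'\\X+s\Pi_HY&t\Pi_HY'\end{pmatrix}=\sum_{a,b}s^at^bJ^H_{a,b}(X,X').
\end{equation}
The superscript is dropped if $H=\Rn$.

Suppose that $X$ and $X'$ are invertible. Then $A=X^{-1}-\Id$ and $A'=(X')^{-1}-\Id$ are positive semidefinite. They play the role of the Hessian matrices. The two determinants in \eqref{eq:polys} equal
\begin{equation}\label{eq:inv}
\det X\det(\Id+s\Pi_HA)\quad\text{and}\quad\det X\det X'\det(\Id+s\Pi_HA+t\Pi_HA').
\end{equation}
Let $\lambda_1,\dots,\lambda_d$ be the eigenvalues of $\Pi_HA|_H$, with orthonormal eigenvectors $\xi_i$. For $I\subseteq\{1,\dots,d\}$, put $\lambda_I=\prod_{i\in I}\lambda_i$ and $\xi_I=\bigwedge_{i\in I}\xi_i$, and use primes for $A'$. By the Cauchy--Binet formula,
\begin{equation}\label{eq:cb}
m_a^H(X)=\det X\sum_{|I|=a}\lambda_I,\qquad
J^H_{a,b}(X,X')=\det X\det X'\sum_{|I|=a,\,|I'|=b}\lambda_I\lambda'_{I'}\,|\xi_I\wedge\xi'_{I'}|^2 .
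\end{equation}
Invertible matrices are dense in $\cX$, so it suffices to check polynomial identities and inequalities for them. In this way, we get
\begin{equation}\label{eq:basic}
0\le J^H_{a,b}\le\det(X'+XY'),\qquad J^H_{a,0}=m^H_a(X)m_0(X'),\qquad J^H_{0,b}=m_0(X)m^H_b(X').
\end{equation}
For the upper bound, note that $X(\Id+A+A')X'=X'+XY'$.

For a unit vector $e\in H$, we split $m_a^H$ into a tangential and a normal part,
$$\tau_a^H(X,e)=m_a^{H\cap e^\perp}(X),\qquad\nu_a^H(X,e)=m_a^H(X)-\tau_a^H(X,e).$$
For invertible $X$, we have
\begin{equation}\label{eq:nu}
\nu_a^H(X,e)=\det X\sum_{|I|=a}\lambda_I\sum_{i\in I}\langle\xi_i,e\rangle^2 .
\end{equation}
Hence both parts are nonnegative, and $\nu_a^H(X,e)=\langle T_a^H(X)e,e\rangle$ with a symmetric operator $T_a^H(X)$ on $H$ of trace $a\,m_a^H(X)$. For $H=\Rn$, diagonalizing $X$ shows that
\begin{equation}\label{eq:newton}
\sum_as^aT_a(X)=sY\adj(X+sY).
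\end{equation}

Let $\Theta_j^H(u;\cdot)$ be the image of the measure $m^H_{n-j}(X)\d z$ under $z\mapsto(x,p)$. For $s>0$, the Lipschitz map $P_u+sQ_u$ is injective and has the Jacobian $\det(X+sY)$. By \eqref{eq:steiner}, it follows that $\Theta_j^{\Rn}=\Theta_j$.

We note two further facts. First, $\Pi_HY=0$ almost everywhere on the set $\{z:\Pi_Hp=o\}$. Thus $m_a^H(X)$ and $J^H_{a,b}(X,\cdot)$ vanish almost everywhere on this set if $a\ge1$. The same applies to $v$ if $b\ge1$. Second, if $\dom u$ lies in a ball of radius $R$, then \eqref{eq:steiner} with $s=R/r$ gives
\begin{equation}\label{eq:bound}
\Psi_j(u;rB^n)\le2^n\kappa_nR^jr^{n-j}.
\end{equation}
This proves the finiteness claim made after Theorem~\ref{thm:main}.

\section{A Translative Formula}

We first integrate over translations only. Write $v_t=v(\,\cdot-t)$.

\begin{theorem}\label{thm:translative}
Let $0\le j\le n$ and let $H\subseteq\Rn$ be a subspace. If $u,v\in\Conv$ and $f\colon(\Rn)^3\to[0,\infty]$ is Borel measurable, then
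$$\int_{\Rn}\!\int f(x,x-t,y)\d\Theta^H_j(u+v_t;(x,y))\d t=\sum_{a+b=n-j}\int_{\Rn}\!\int_{\Rn}f(x,x',p+q)\,J^H_{a,b}(X,X')\d z\d z'.$$
\end{theorem}

\begin{proof}
The function $u+v_t$ is proper exactly if $t$ lies in the convex set $\mathcal D=\dom u-\dom v$. For such $t$, let $P_t=P_{u+v_t}$. The left side equals
\begin{equation}\label{eq:lhs}
\int_{\mathcal D}\int_{\Rn}f\big(P_t(w),P_t(w)-t,w-P_t(w)\big)\,m^H_{n-j}(\D P_t(w))\d w\d t .
\end{equation}
We substitute $(t,w)=M(z,z')$, where
$$M(z,z')=(x-x',\,x+p+q).$$

The map $M$ is Lipschitz, with values in $\mathcal D\times\Rn$. If $M(z,z')=(t,w)$, then $p+q\in\partial(u+v_t)(x)$, and therefore
\begin{equation}\label{eq:prox}
P_t(w)=x,\qquad w-P_t(w)=p+q.
\end{equation}
So $x$ and $x'$ are constant on the fiber over $(t,w)$. This fiber consists of the points $(x+p,x'+q)$ with $p\in\partial u(x)$, $q\in\partial v(x')$, and $p+q=w-x$. Hence it is convex. If $t$ is an interior point of $\mathcal D$, then the relative interiors of $\dom u$ and $\dom v_t$ meet. In this case $\partial(u+v_t)=\partial u+\partial v_t$ by \cite[Theorem 23.8]{Roc}, and the fiber is not empty. The boundary of $\mathcal D$ is a null set. Thus $M$ maps its regular points injectively onto almost all of $\mathcal D\times\Rn$.

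Where $X$ and $X'$ exist, we have
$$\D M=\begin{pmatrix}X&-X'\\ \Id&Y'\end{pmatrix},\qquad\det\D M=\det Z,\quad\text{where } Z=X'+XY'.$$
Fix such a point $\zeta=(z,z')$ with $\det Z>0$, and let $M(\zeta)=(t,w)$. For small $h\in\R^{2n}$, the continuous map
$$\eta\mapsto\eta-(\D M(\zeta))^{-1}\big(M(\zeta+\eta)-M(\zeta)-h\big)$$
sends the centered ball of radius $2|(\D M(\zeta))^{-1}h|$ into itself. A fixed point $\eta=(\eta_1,\eta_2)$ satisfies $M(\zeta+\eta)=M(\zeta)+h$ and $\eta=(\D M(\zeta))^{-1}h+o(|h|)$. Take $h=(o,h_2)$. Up to errors $o(|h_2|)$, we have $X\eta_1=X'\eta_2$ and $\eta_1+Y'\eta_2=h_2$, and hence $Z\eta_2=Xh_2$. By \eqref{eq:prox},
$$P_t(w+h_2)=P_u(z+\eta_1)=P_t(w)+X'Z^{-1}Xh_2+o(|h_2|).$$
Thus $\D P_t(w)=X'Z^{-1}X$.

If $X$ and $X'$ are invertible, then this matrix has the inverse $\Id+A+A'$ and the determinant $\det X\det X'/\det Z$. Now \eqref{eq:inv} gives
$$\det Z\cdot m^H_{n-j}(X'Z^{-1}X)=\sum_{a+b=n-j}J^H_{a,b}(X,X').$$
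By continuity, this holds whenever $\det Z>0$. If $\det Z=0$, then the right side vanishes by \eqref{eq:basic}. The substitution in \eqref{eq:lhs} now yields the assertion.
\end{proof}

Let $G$ be a closed subgroup of $\oO(n)$. We apply Theorem~\ref{thm:translative} to $\vartheta v$, use $P_{\vartheta v}(\vartheta z')=\vartheta P_v(z')$, and integrate over $\vartheta\in G$. The result is
\begin{multline}\label{eq:kin}
\int_{G\ltimes\Rn}\int f(x,g^{-1}x,y)\d\Theta^H_j(u+gv;(x,y))\d g\\
=\sum_{a+b=n-j}\int_{\Rn}\int_{\Rn}\int_Gf(x,x',p+\vartheta q)\,J^H_{a,b}(X,\vartheta X'\vartheta^T)\d\vartheta\d z\d z'.
\end{multline}
The integrands are measurable, because $(g,w)\mapsto P_{u+gv}(w)$ has a Borel graph and is therefore a Borel map.

\section{Proof of Theorem~\ref{thm:local}}\label{se:local}

In this section, $H$ has dimension $d\ge2$. The group $G$ is $\oO(H)$ or, if $d\ge3$, either $\oO(H)$ or $\SO(H)$. We write $G_e$ for the stabilizer of a unit vector $e\in H$. For $a,b\ge1$ with $a+b\le d$, let
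$$\gamma_{a,b}=\frac{(d-a)!\,(d-b)!}{d!\,(d-a-b)!},\qquad\Delta_a^H(X,e)=m_a^H(X)-\frac d{d-a}\,\tau_a^H(X,e).$$

\begin{lemma}\label{le:average}
Let $m,\tau,\nu,\Delta$ be the values of $m_a^H,\tau_a^H,\nu_a^H,\Delta_a^H$ at $(X,e)$. Let $m',\tau',\nu',\Delta'$ be those of $m_b^H,\tau_b^H,\nu_b^H,\Delta_b^H$ at $(X',e)$. Then
\begin{align}
\int_{G_e}J^H_{a,b}(X,\vartheta X'\vartheta^T)\d\vartheta
&=\frac{d\,\gamma_{a,b}}{(d-a)(d-b)}\big((d-a-b)\tau\tau'+(d-a)\nu\tau'+(d-b)\tau\nu'\big)\label{eq:av1}\\
&=\gamma_{a,b}\,(mm'-\Delta\Delta').\label{eq:av2}
\end{align}
\end{lemma}

\begin{proof}
For an $a$-vector $\xi$ and a $b$-vector $\xi'$ in $\R^N$, we have
\begin{equation}\label{eq:wedge}
\int_{\oO(N)}|\xi\wedge\vartheta\xi'|^2\d\vartheta=\binom{N-a}{b}\binom Nb^{-1}|\xi|^2|\xi'|^2 .
\end{equation}
Indeed, the average over signed permutations is already $\binom Nb^{-1}|\xi'|^2\sum_{|I|=b}|\xi\wedge e_I|^2$, where the $e_I$ are the standard basis $b$-vectors, and the last sum equals $\binom{N-a}{b}|\xi|^2$.

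Now let $\xi$ and $\xi'$ be simple unit multivectors in $H$, of degrees $a$ and $b$. Write $\xi=\xi_{(0)}+e\wedge\xi_{(1)}$ and $\xi'=\xi'_{(0)}+e\wedge\xi'_{(1)}$, with components in the exterior algebra of $H\cap e^\perp$. For $\vartheta\in\oO(H\cap e^\perp)$,
$$|\xi\wedge\vartheta\xi'|^2=|\xi_{(0)}\wedge\vartheta\xi'_{(0)}|^2+|\xi_{(1)}\wedge\vartheta\xi'_{(0)}+(-1)^a\xi_{(0)}\wedge\vartheta\xi'_{(1)}|^2 .$$
The mixed term changes sign when $\vartheta$ is replaced by $-\vartheta$ on $H\cap e^\perp$, so its mean is zero. By \eqref{eq:wedge} with $N=d-1$, the mean of $|\xi\wedge\vartheta\xi'|^2$ is
$$\frac{d\,\gamma_{a,b}}{(d-a)(d-b)}\Big((d-a-b)|\xi_{(0)}|^2|\xi'_{(0)}|^2+(d-a)|\xi_{(1)}|^2|\xi'_{(0)}|^2+(d-b)|\xi_{(0)}|^2|\xi'_{(1)}|^2\Big).$$

If $d\ge3$, then the subspace spanned by $\xi'$ or its orthogonal complement in $H$ has dimension at least two. So one of them contains a unit vector orthogonal to $e$. The reflection along this vector fixes $e$ and maps $\xi'$ to $\pm\xi'$. Hence the mean over $\SO(H\cap e^\perp)$ is the same.

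For $\xi=\xi_I$, we have $|\xi_{(1)}|^2=1-|\xi_{(0)}|^2=\sum_{i\in I}\langle\xi_i,e\rangle^2$. Thus \eqref{eq:av1} follows from \eqref{eq:cb} and \eqref{eq:nu}. Inserting $m=\tau+\nu$ and $m'=\tau'+\nu'$ gives \eqref{eq:av2}.
\end{proof}

Suppose that $p_H=\Pi_Hp$ and $q_H=\Pi_Hq$ are nonzero, with directions $\hat p$ and $\hat q$. If $\vartheta$ is uniformly distributed in $G$, then $e=\vartheta\hat q$ is uniformly distributed on the unit sphere $\mathbb S_H$ of $H$, and it determines $\vartheta q$. Conditioning on $e$ and using Lemma~\ref{le:average}, we get
\begin{multline}\label{eq:cond}
\int_G\varphi(p+\vartheta q)\,J^H_{a,b}(X,\vartheta X'\vartheta^T)\d\vartheta\\
=\gamma_{a,b}\int_{\mathbb S_H}\varphi\big(p+q-q_H+|q_H|e\big)\big(m^H_a(X)m^H_b(X')-\Delta^H_a(X,e)\Delta^H_b(X',\hat q)\big)\d e
\end{multline}
for Borel functions $\varphi\ge0$. The last factor is nonnegative, and it may also be written in the form \eqref{eq:av1}.

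Since $\tr T^H_a=a\,m^H_a$, the function $e\mapsto\Delta^H_a(X,e)$ is a quadratic form with trace zero. Its mean over $\{e\in\mathbb S_H:\langle e,\hat p\rangle=s\}$ is therefore
\begin{equation}\label{eq:legendre}
\Big(s^2-\frac{1-s^2}{d-1}\Big)\Delta^H_a(X,\hat p)=C_d(s)\,\Delta^H_a(X,\hat p).
\end{equation}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:local}}]
Take $H=\Rn$. For $1\le k\le n-1$ and $(x,p)$ in the graph of $\partial u$, define
$$\delta_k(u;x,p)=\frac{\Delta_{n-k}(X,\hat p)}{m_{n-k}(X)},\qquad X=\D P_u(x+p).$$
This is defined $\Theta_k(u;\cdot)$-almost everywhere. By \eqref{eq:inv}, it agrees with the earlier definition for smooth $u$. It is bounded because $0\le\tau_a\le m_a$, and for the same reason $\Delta_a$ vanishes wherever $m_a$ does.

In \eqref{eq:kin}, put $k=n-a$ and $l=n-b$. If $a=0$ or $b=0$, then \eqref{eq:basic} gives the corresponding term of the theorem. Otherwise, we may discard the points with $p=o$ or $q=o$ and apply \eqref{eq:cond}, where $\gamma_{a,b}=k!\,l!/(j!\,n!)$. The weight depends on $e$ only through $\langle e,\hat p\rangle$. So we may replace $\Delta_a(X,e)$ by its mean \eqref{eq:legendre}, which keeps the integrand nonnegative. This gives the remaining terms.
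\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:crofton}}

Now let $H=\Rn$, $u\in\Convs$, and $1\le a\le n-1$. For $y\in\Rn$ and $r>0$, consider the density ratio
$$F_y(r)=r^{-a}\,\Psi_{n-a}(u;y+rB^n).$$
On the set $\{z:p\ne y\}$, let $e=(p-y)/|p-y|$. Let $\tau_y$ and $\nu_y$ be the measures on $(0,\infty)$ obtained as the images of $\tau_a(X,e)\d z$ and $\nu_a(X,e)\d z$ under $z\mapsto|p-y|$.

\begin{lemma}\label{le:monotone}
The function $F_y$ is nondecreasing and right-continuous, and
\begin{equation}\label{eq:monotone}
\d\tau_y(r)=r^a\d F_y(r),\qquad\d\nu_y(r)=a\,r^{a-1}F_y(r)\d r .
\end{equation}
Moreover, for every $r>0$ and every Borel function $\varphi\ge0$ on $\Rn$,
\begin{equation}\label{eq:sphere}
\int_{\Rn}\int_{\sn}\varphi(p+re)\,\nu_a(X,e)\d e\d z=\frac a{\omega_n}\,r^{a-n}\int_{\Rn}\varphi(y)F_y(r)\d y .
\end{equation}
\end{lemma}

\begin{proof}
Let $W$ be a $C^1$ vector field with compact support. Since $Q_u$ is proper, the Lipschitz map $P_u+sQ_u+\varepsilon s\,W\circ Q_u$ agrees with $P_u+sQ_u$ outside a compact set. The difference of their Jacobians therefore has integral zero. We compare the coefficients of $\varepsilon s^a$ and use \eqref{eq:newton} to obtain
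\begin{equation}\label{eq:stationary}
\int_{\Rn}\tr\big(\D W(p)\,T_a(X)\big)\d z=0 .
\end{equation}

First choose $W(p)=\chi(|p-y|)(p-y)$, where $\chi$ is smooth, has bounded support, and is constant near $0$. Since $\tr T_a=a\,m_a$, equation \eqref{eq:stationary} becomes
$$\int_0^\infty r\chi'(r)\d\nu_y(r)=-a\int_{\Rn}\chi(|p-y|)\d\Psi_{n-a}(u;p)=a\int_0^\infty\chi'(r)\,r^aF_y(r)\d r .$$
As $\chi'$ is an arbitrary test function on $(0,\infty)$, this is the formula for $\nu_y$. On $(0,\infty)$ we also have $\tau_y+\nu_y=\mathrm d(r^aF_y)$. This gives the formula for $\tau_y$, and $\tau_y\ge0$ gives the monotonicity. Right-continuity holds because the balls are closed.

Next choose $W(p)=\int_{rB^n}\varphi(p+w)\,w\d w$ with $\varphi\in C_c^1(\Rn)$. By the divergence theorem,
$$\D W(p)=\omega_nr^n\int_{\sn}\varphi(p+re)\,e\otimes e\d e-\Id\int_{rB^n}\varphi(p+w)\d w .$$
Now \eqref{eq:stationary} gives \eqref{eq:sphere} for such $\varphi$. Both sides of \eqref{eq:sphere} define Radon measures, so the general case follows.
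\end{proof}

The next lemma contains the cancellation. Let $b\ge1$ be such that $j=n-a-b\ge1$, and let $\tilde F\colon(0,\infty)\to[0,\infty)$ be nondecreasing and right-continuous. Define measures on $(0,\infty)$ by
\begin{equation}\label{eq:tilde}
\d\tilde\tau(r)=r^b\d\tilde F(r),\qquad\d\tilde\nu(r)=b\,r^{b-1}\tilde F(r)\d r .
\end{equation}
Fix a Borel function $\varphi\ge0$. For $\sigma\in\{\tau,\nu\}$ and $\tilde\sigma\in\{\tilde\tau,\tilde\nu\}$, put
$$I(\sigma,\tilde\sigma)=\int_0^\infty\int_{\Rn}\int_{\sn}\varphi(p+re)\,\sigma_a(X,e)\d e\d z\d\tilde\sigma(r)\in[0,\infty].$$

\begin{lemma}\label{le:cancel}
We have $\;b\,I(\nu,\tilde\tau)+a\,I(\tau,\tilde\nu)=j\,I(\nu,\tilde\nu)$.
\end{lemma}

\begin{proof}
By \eqref{eq:sphere} and \eqref{eq:tilde},
\begin{align*}
I(\nu,\tilde\tau)&=\frac a{\omega_n}\int_{\Rn}\varphi(y)\int_0^\infty r^{-j}F_y(r)\d\tilde F(r)\d y,\\
I(\nu,\tilde\nu)&=\frac{ab}{\omega_n}\int_{\Rn}\varphi(y)\int_0^\infty r^{-j-1}F_y(r)\tilde F(r)\d r\d y.
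\end{align*}
In $I(\tau,\tilde\nu)$, we substitute $y=p+re$, so that $\d y=\omega_nr^{n-1}\d r\d e$. Together with \eqref{eq:monotone}, this gives
$$I(\tau,\tilde\nu)=\frac b{\omega_n}\int_{\Rn}\varphi(y)\int_0^\infty r^{b-n}\tilde F(r)\d\tau_y(r)\d y=\frac b{\omega_n}\int_{\Rn}\varphi(y)\int_0^\infty r^{-j}\tilde F(r)\d F_y(r)\d y .$$

Almost every $y$ has the following two properties. First, $F_y(0^+)=0$. This holds because $a<n$ and a Radon measure has finite $n$-dimensional density almost everywhere. Second, $F_y$ and $\tilde F$ have no common jump. Indeed, $\tilde F$ has countably many jumps, and for each fixed $r$ Fubini's theorem gives $\Psi_{n-a}(u;y+r\sn)=0$ for almost every $y$.

For such $y$, we have
$$F_y(r)\tilde F(r)=\int_{(0,r]}\big(F_y\d\tilde F+\tilde F\d F_y\big).$$
Multiplying by $jr^{-j-1}$ and integrating, we obtain from Tonelli's theorem that
$$j\int_0^\infty r^{-j-1}F_y\tilde F\d r=\int_0^\infty r^{-j}F_y\d\tilde F+\int_0^\infty r^{-j}\tilde F\d F_y .$$
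The assertion follows on integrating against $\varphi(y)\d y$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Apply \eqref{eq:kin} with $G=\SO(n)$ and $f(x,x',y)=\varphi(y)$, where $\varphi\ge0$ is a Borel function. Put $k=n-a$ and $l=n-b$. We show that the term with index $(a,b)$ equals
\begin{equation}\label{eq:goal}
c_{k,l}\int_{\Rn}\varphi\d\big(\Psi_k(u;\cdot)*\overline\Psi_l(v;\cdot)\big).
\end{equation}
If $a=0$ or $b=0$, this follows from \eqref{eq:basic}, since $c_{k,l}=1$.

Let $a,b\ge1$. As $j\ge1$, this forces $n\ge3$. The points with $p=o$ or $q=o$ do not contribute. Let $\tilde\tau$ and $\tilde\nu$ be the images of $\tau_b(X',\hat q)\d z'$ and $\nu_b(X',\hat q)\d z'$ under $z'\mapsto|q|$. By Lemma~\ref{le:monotone} for $v$ and $y=o$, they have the form \eqref{eq:tilde} with $\tilde F(r)=r^{-b}\Psi_l(v;rB^n)$. By \eqref{eq:cond} in the form \eqref{eq:av1}, our term equals
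$$\frac{c_{k,l}}j\Big(j\,I(\tau,\tilde\tau)+k\,I(\nu,\tilde\tau)+l\,I(\tau,\tilde\nu)\Big).$$
Since $k=j+b$ and $l=j+a$, Lemma~\ref{le:cancel} turns this into
$$c_{k,l}\Big(I(\tau,\tilde\tau)+I(\nu,\tilde\tau)+I(\tau,\tilde\nu)+I(\nu,\tilde\nu)\Big).$$
Now $\tau_a+\nu_a=m_a$, and $\tilde\tau+\tilde\nu$ is the image of $\Psi_l(v;\cdot)$ under $q\mapsto|q|$. So the last expression is \eqref{eq:goal}. No subtraction was used, and hence the argument is valid in $[0,\infty]$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:crofton}}]
Fix a linear subspace $E_0$ of dimension $l$ and a unit cube $C\subset E_0$. Apply \eqref{eq:kin} with $G=\SO(n)$, $v=\ind_{E_0}$, and $f(x,x',y)=\mathbf 1_C(x')\mathbf 1_B(y)$. Integrating first over the translations parallel to $\vartheta E_0$, we see that the left side is the Crofton integral.

On the right side, $X'=\Pi_{E_0}$, and $q$ is the projection of $z'$ to $E_0^\perp$. By \eqref{eq:polys}, only $b=n-l$ contributes, and $m_b(X')=1$ and $\tau_b(X',\hat q)=0$. The condition $x'\in C$ makes $q$ distributed according to Lebesgue measure on $E_0^\perp$. The resulting measures $\tilde\tau=0$ and $\d\tilde\nu=\omega_br^{b-1}\d r$ have the form \eqref{eq:tilde} with $\tilde F\equiv\kappa_b$.

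Thus the preceding proof applies. It gives \eqref{eq:goal} with $\overline\Psi_l(v;\cdot)$ replaced by the rotation mean of Lebesgue measure on $E_0^\perp$. This mean has the density $(\omega_{n-l}/\omega_n)|y|^{-l}$.
\end{proof}

\section{Further Formulas}

We now pass to the representation of functional intrinsic volumes used in \cite{HMU}. Let $\MA$ denote the mixed Monge--Amp\`ere measure and $h_K$ the support function of $K$. For $u\in\Convs$ and $1\le k\le n$, let $\mu_k(u;\cdot)$ be the image of
$$\binom nk\kappa_{n-k}^{-1}\MA(u^*[k],h_{B^n}[n-k];\cdot)$$
under $y\mapsto|y|$. By the Hadwiger theorem in the form of \cite[Theorem 1.7]{CLM3}, the continuous, epi-translation and rotation invariant valuations on $\Convs$ are spanned by the constants and the functionals
$$\overline{\operatorname V}_{k,\alpha}(u)=\int_{[0,\infty)}\alpha\d\mu_k(u;\cdot),\qquad\alpha\in C_c([0,\infty)).$$
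For $\zeta\in C_c([0,\infty))$, it is known that
$$\int_{\Rn}\zeta(|y|)\d\Psi_k(u;y)=\kappa_{n-k}\int_{[0,\infty)}\Big(s^{n-k}\zeta(s)+(n-k)\int_s^\infty t^{n-k-1}\zeta(t)\d t\Big)\d\mu_k(u;s),$$
where the inner integral is omitted for $k=n$ (see \cite[Proposition 6.7]{CLM3} and \cite[Section 5]{HMU}). Letting $\zeta$ decrease to $\mathbf 1_{[0,r]}$, we get
\begin{equation}\label{eq:psimu}
\Psi_k(u;rB^n)=\kappa_{n-k}\,r^{n-k}\mu_k(u;[0,r])\qquad\text{for } r>0.
\end{equation}
For $s\ge0$, let $\rho_{k,s}$ be the rotation invariant measure on $\Rn$ such that, for $r>0$, the ball $rB^n$ has measure $\kappa_{n-k}r^{n-k}$ if $r\ge s$ and measure zero otherwise. Put
$$N_{k,l}(s,t)=\frac{c_{k,l}}{\kappa_{n-j}}\,(\rho_{k,s}*\rho_{l,t})(B^n),\qquad j=k+l-n.$$

\begin{corollary}\label{cor:ma}
If $1\le j\le n$, $r>0$, and $u,v\in\Convs$, then
$$\int_{G_n}\mu_j(u+gv;[0,r])\d g=\sum_{k+l=n+j}\iint N_{k,l}\Big(\frac sr,\frac tr\Big)\d\mu_k(u;s)\d\mu_l(v;t).$$
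\end{corollary}

\begin{proof}
By \eqref{eq:psimu}, we have $\overline\Psi_k(u;\cdot)=\int\rho_{k,s}\d\mu_k(u;s)$. For $B=rB^n$, we may replace $\Psi_k(u;\cdot)$ in \eqref{eq:main} by $\overline\Psi_k(u;\cdot)$. It remains to use $\rho_{k,s}(r\,\cdot)=r^{n-k}\rho_{k,s/r}$ and to divide by $\kappa_{n-j}r^{n-j}$.
\end{proof}

If the domains of $u$ and $v$ are bounded, then $\int_{G_n}\mu_j(u+gv;\cdot)\d g$ is a finite measure by \eqref{eq:bound} and \eqref{eq:psimu}. The corollary gives its distribution function. It therefore gives $\int_{G_n}\overline{\operatorname V}_{j,\alpha}(u+gv)\d g$ for every $\alpha$, including those that correspond to singular Hessian integrals. In the additive formula of \cite{HMU}, the place of $N_{k,l}$ is taken by a multiple of the indicator function of $[0,1]^2$.

\begin{remark}
The measure $\mu_k(\ind_K;\cdot)$ is $V_k(K)$ times the Dirac measure at $0$. For $k<n$, the measure $\rho_{k,0}$ has the density $(\omega_{n-k}/\omega_n)|y|^{-k}$. The composition formula for Riesz kernels and the duplication formula give
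$$N_{k,l}(0,0)=c_{k,l}\,\frac{\Gamma(\frac j2)\Gamma(\frac n2)}{\Gamma(\frac k2)\Gamma(\frac l2)}=\frac{k!\kappa_k\,l!\kappa_l}{j!\kappa_j\,n!\kappa_n}.$$
So Corollary~\ref{cor:ma} contains Theorem~\ref{thm:classical} for $j\ge1$.
\end{remark}

For a finite convex function $h$, the measure $\Psi_k(h^*;\cdot)$ is the $k$-Hessian measure of $h$. It equals $[\D^2h(y)]_k\d y$ for smooth $h$, and for $k=1$ it is the distributional Laplacian of $h$. The following result is a counterpart of the description of mean section bodies by Goodey and Weil \cite{GW}. It is a necessary condition, linear in the data, for a $k$-Hessian equation to have a Lipschitz convex solution on $\Rn$.

\begin{corollary}\label{cor:riesz}
If $2\le k\le n$ and $h\colon\Rn\to\R$ is convex and Lipschitz, then
$$y\mapsto\int_{\Rn}|y-p|^{k-1-n}\d\Psi_k(h^*;p)$$
is the distributional Laplacian of a Lipschitz convex function.
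\end{corollary}

\begin{proof}
Let $u=h^*$, which has bounded domain, and let $l=n+1-k$. The subspaces $E\in\operatorname{A}(n,l)$ that meet $\dom u$ form a set of finite measure. For such $E$, the function $h_E=(u+\ind_E)^*$ is convex, has a Lipschitz constant independent of $E$, and has the Laplacian $\Psi_1(u+\ind_E;\cdot)$. Hence $\int(h_E-h_E(o))\d E$ is convex and Lipschitz. By Theorem~\ref{thm:crofton} with $j=1$, its Laplacian is a positive multiple of the given function.
\end{proof}

\section{Formulas for Convex Bodies}

For $1\le k\le n-1$, the measure $\Psi_k(\ind_K;\cdot)$ is given in polar coordinates by $\binom{n-1}kr^{n-k-1}\d r\d S_k(K,\cdot)$, where $S_k(K,\cdot)$ is the $k$th area measure of $K$. Thus Theorems~\ref{thm:main} and~\ref{thm:crofton} reduce for indicator functions to the formulas of \cite{GHW}. The operators on area measures, which are described there by spherical Fourier transforms, appear here as convolutions with Riesz kernels.

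For Theorem~\ref{thm:zonal}, let $H=e_n^\perp$ and $d=n-1$. If $u=\ind_K$, then $P_u$ is the metric projection onto $K$. It is constant along normal rays, so $Xp=o$ almost everywhere.

\begin{lemma}\label{le:disk}
Let $1\le k\le n-1$ and $u=\ind_K$ with $K\in\Kn$. The image of the measure $m^H_{n-k}(X)\d z$ under $z\mapsto(r,s)=(|p_H|,p_n/|p_H|)$ is $r^{n-k-1}\d r\d\Sigma_k(K;s)$.
\end{lemma}

\begin{proof}
The set where $p_H=o$ carries no mass, as noted in Section~\ref{se:prelim}. For $\lambda>0$, let $h_\lambda(y)=h_K(y)+\lambda|y_H|^2/2$. The subgradients of $h_\lambda$ at $y$ are the points $x+\lambda p_H$ with $p=y$. The map $z\mapsto x+\lambda p_H$ has convex fibers, because its fiber over $\xi$ is an affine image of $\partial h_\lambda^*(\xi)$. By the area formula, the Monge--Amp\`ere measure of $h_\lambda$ is the image of $\det(X+\lambda\Pi_HY)\d z$ under $z\mapsto p$. So we have to determine its coefficient of $\lambda^{n-k}$ on the set $\{y_H\ne o\}$.

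Monge--Amp\`ere measures and mixed area measures are weakly continuous, so we may assume that $h_K$ is smooth on $\Rn\setminus\{o\}$. Let $y=|y|w$ with $r=|y_H|>0$. Since $h_{B_H^{n-1}}(y)=|y_H|$, we have
$$\D^2h_\lambda(y)=\D^2h_K(y)+\lambda r\,\D^2h_{B_H^{n-1}}(y)+\lambda\,\frac{y_H\otimes y_H}{r^2}.$$
The first two matrices annihilate $w$, and they are homogeneous Hessians of degree $-1$. Therefore
$$\det\D^2h_\lambda(y)=\lambda|w_H|^2|y|^{1-n}\det\Big(\big(\D^2h_K(w)+\lambda r\,\D^2h_{B_H^{n-1}}(w)\big)\big|_{w^\perp}\Big).$$
Away from $\pm e_n$, the coefficient of $(\lambda r)^{n-1-k}$ in the last determinant is the density of the measure $\binom{n-1}kS(K[k],B_H^{n-1}[n-1-k],\cdot)$ with respect to $\mathcal H^{n-1}$. Finally, $\d y=|y|^{n-1}|w_H|^{-1}\d r\d\mathcal H^{n-1}(w)$. This gives the assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:zonal}}]
Apply \eqref{eq:kin} with $G=\oO(H)$, $u=\ind_K$, $v=\ind_L$, and the weight
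$$f(x,x',y)=(n-j)\,\mathbf 1\{0<|y_H|\le1\}\,\beta(y_n/|y_H|).$$
By Lemma~\ref{le:disk}, its left side is the left side of the theorem. The measure $m_0(X)\d z=\det X\d z$ is Lebesgue measure on $K$, where $p=o$. So \eqref{eq:basic} and Lemma~\ref{le:disk} show that the terms with $b=0$ and $a=0$ are the first two terms on the right.

Let $a=n-k\ge1$ and $b=n-l\ge1$. We may assume that $p_H$ and $q_H$ are nonzero. The vector $p$ is orthogonal to $H\cap\hat p^\perp$ and satisfies $Xp=o$. Hence $\det(X+\lambda\Pi_{H\cap\hat p^\perp}Y)=0$ for all $\lambda$. This means that $\tau_a^H(X,\hat p)=0$, so $\Delta_a^H(X,\hat p)=m_a^H(X)$. The same holds for $v$.

The weight in \eqref{eq:cond} depends on $e$ only through the angle $\theta$ between $e$ and $\hat p$. By \eqref{eq:legendre}, the kernel there may be replaced by
$$\gamma_{a,b}\big(1-C_d(\cos\theta)\big)m_a^H(X)m_b^H(X')=\frac{n-1}{n-2}\,c_{k,l}\sin^2\!\theta\;m_a^H(X)m_b^H(X').$$
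The angle $\theta$ has the density $(\omega_{n-2}/\omega_{n-1})\sin^{n-3}\theta$ on $(0,\pi)$. By Lemma~\ref{le:disk}, the term with index $(a,b)$ is therefore the integral of
\begin{equation}\label{eq:last}
c_{k,l}\,\frac{\kappa_{n-2}}{\kappa_{n-1}}\,(n-j)\int_0^\pi\!\int_0^\infty\!\int_0^\infty\mathbf 1\{R\le1\}\,\beta\Big(\frac{rs+r't}R\Big)\,r^{a-1}(r')^{b-1}\sin^{n-1}\theta\d r\d r'\d\theta
\end{equation}
with respect to $\d\Sigma_k(K;s)\d\Sigma_l(L;t)$, where $R=|r\hat p+r'e|$.

Let $\alpha$ and $\alpha'$ be the angles that $r\hat p+r'e$ makes with $\hat p$ and $e$. Then
$$\theta=\alpha+\alpha',\qquad r=\frac{R\sin\alpha'}{\sin\theta},\qquad r'=\frac{R\sin\alpha}{\sin\theta},\qquad\d r\d r'\d\theta=\frac R{\sin\theta}\d R\d\alpha\d\alpha'.$$
Since $a+b=n-j$, the integral over $R$ cancels the factor $n-j$, and the exponent of $\sin\theta$ becomes $j$. Thus \eqref{eq:last} equals $c_{k,l}(\kappa_{n-2}/\kappa_{n-1})\beta_{k,l}(s,t)$.
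\end{proof}

\end{document}
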